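\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Painlev\'e property and integrability of stationary
Gross-Pitaevskii type equations of arbitrary spin in uniform fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the travelling waves of a one-dimensional spinor Bose-Einstein
condensate with arbitrary spin, arbitrary scattering lengths, and arbitrary
constant spin-orbit and Zeeman matrices. We prove that their equations have
the Painlev\'e property if and only if they are Liouville integrable with
rational first integrals, and that this happens for exactly three families
of parameters. Two come from the Manakov and Kulish-Sklyanin equations. In
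the third the travelling waves are integrable although the evolution
equation lacks the Painlev\'e property. For spin one this family is
$c_0=-2c_2$, and the result decides all the cases with negative resonances
left open by Kanna \emph{et al.}
\end{abstract}
\maketitle

\section{Introduction}
Coupled nonlinear Schr\"odinger equations are integrable only for special
values of their coefficients. The main examples are the Manakov system
\cite{Man}, the Kulish-Sklyanin system \cite{KS}, and their extensions to
symmetric spaces \cite{FK}. Painlev\'e analysis \cite{ARS,WTC} is a standard
way to locate such values. In its usual form it is a formal test, and it is
inconclusive when negative resonances other than a single $-1$ occur.

Spinor condensates supply a large family of such equations \cite{KU}. A
condensate of spin $F$ has $n=2F+1$ components, and in one dimension its
wave function obeys the Gross-Pitaevskii (GP) equation
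\begin{equation}
i\psi_t=-(\partial_x-iA_0)^2\psi+\Omega_0\psi+\cN(\psi),\qquad
\cN=\frac{\partial W}{\partial\bar\psi},\qquad
W=\frac12\sum_f g_f\|P_f(\psi\otimes\psi)\|^2 .\label{gp}
\end{equation}
Here $f=2F,2F-2,\dots\ge0$, the operator $P_f$ projects onto total spin $f$,
and the couplings $g_f$ are real. The constant Hermitian matrix $A_0$
describes spin-orbit coupling. The constant Hermitian matrix $\Omega_0$
contains the Zeeman and Rabi terms. For $F=1$ one writes $c_0=(g_0+2g_2)/3$
and $c_2=(g_2-g_0)/3$.

Kanna, Sakkaravarthi, Senthil Kumar, Lakshmanan and Wadati \cite{Kan}
treated $F=1$ without fields. They found that the Painlev\'e test is passed
for $c_2=0$ and for the integrable choice $c_0=c_2$ of Ref.~\onlinecite{IMW}.
They also found the sequence
\begin{equation}
c_0=-\Big(1+\frac4{m(m-3)}\Big)c_2,\qquad m=4,5,\dots,\label{seq}
\end{equation}
with integer resonances $m$ and $3-m<0$, which they left open. Integrable
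couplings are also known for $F=2$ \cite{GKV}, and two-component systems
with an extra conserved quantity are studied in Ref.~\onlinecite{Mas}. Among
stationary states, the real localized ones have been classified at $c_0=c_2$
\cite{LWWZ}. Yu and Blakie \cite{YB} found exact travelling solitons at
$c_0=-2c_2$, which is the member $m=4$ of (\ref{seq}).

We solve the classification problem for all spins and all such fields at the
level of travelling waves. Putting $\psi=e^{-i\mu t}u(x-vt)$ in (\ref{gp})
gives
\begin{equation}
(\partial_x-iA)^2u=\Omega u+\cN(u),\label{st}
\end{equation}
where $A=A_0+v/2$ and $\Omega=\Omega_0-vA_0-\mu-v^2/4$. Write
$q=(\mathrm{Re}\,u,\mathrm{Im}\,u)\in\R^d$ with $d=2n$, and $V=W/2$. Let
$\hat A$ and $\hat\Omega$ be the real $d\times d$ matrices of $iA$ and
$\Omega$; the first is antisymmetric and the second symmetric. Then
(\ref{st}) is the Hamiltonian system, with $x$ as time, of
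\begin{equation}
H=\tfrac12\,p\cdot p-V(q)+p\cdot\hat Aq-\tfrac12\,q\cdot\hat\Omega q .
\label{ham}
\end{equation}
From now on $q$, $p$ and $x$ are complex. We call $H$ \emph{rationally
integrable} if it has $d$ independent rational first integrals in involution
on $\C^{2d}$.

For integer $F$ there is an orthonormal basis, called Cartesian, in which
the spin matrices are purely imaginary. We call a Hermitian matrix
\emph{even} if it is real in this basis, and \emph{odd} if its traceless
part is purely imaginary. This is the parity under time reversal: $F_z$ is
odd, $F_z^2$ is even, and scalars are both.

\medskip\noindent\textbf{Theorem.} \emph{Let $F\ge1/2$ be an integer or a
half-integer, let the $g_f$ be real and not all zero, and let $A,\Omega$ be
Hermitian. The following are equivalent.
\begin{itemize}
\item[(a)] Every solution of (\ref{ham}) extends to a meromorphic function
on the $x$-plane (the Painlev\'e property).
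\item[(b)] No solution is changed by analytic continuation along a closed
path.
\item[(c)] $H$ is rationally integrable.
\item[(d)] $[A,\Omega]=0$, and one of the following holds:
\begin{itemize}
\item[(i)] all the $g_f$ are equal;
\item[(ii)] $F$ is an integer, $g_2=\dots=g_{2F}=g$,
$g_0=-\frac12(2F-1)g$, and $A$ and $\Omega$ are odd;
\item[(iii)] $F$ is an integer, $g_2=\dots=g_{2F}=g$, $g_0=(2F+2)g$,
$A$ is odd and $\Omega$ is even.
\end{itemize}
\end{itemize}}

For $F=1$ the three couplings are $c_2=0$, $c_0=c_2$ and $c_0=-2c_2$. When
$A=0$, all three families turn out to be among the quartic oscillators
attached to symmetric spaces by Fordy, Wojciechowski and Marshall
\cite{FWM} and Reiman \cite{Rei}; see also Ref.~\onlinecite{Sur}. We use
their Lax matrix. That (i) and (ii) describe travelling waves of the Manakov
and Kulish-Sklyanin equations is well known \cite{AS}. The new results are
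that the list is complete, under either notion of integrability, and that
family (iii) occurs in spinor condensates.

Section II contains the proof. The leading orders and the resonances
determine the couplings. The compatibility conditions then determine the
fields, and the last subsection proves sufficiency. Section III gives the
consequences for the evolution equation (\ref{gp}).

\section{Painlev\'e singularity structure analysis}
Clearly (a) implies (b). In Secs.~II\,A--C we assume that (b) or (c) holds
and derive (d). In Sec.~II\,D we show, independently, that (d) implies (a)
and (c).

If $(q(x),p(x))$ solves (\ref{ham}), then
$(\epsilon q(\epsilon x),\epsilon^2p(\epsilon x))$ solves the system with
Hamiltonian
\begin{equation}
H_\epsilon=\tfrac12\,p\cdot p-V(q)+\epsilon\,p\cdot\hat Aq
-\tfrac12\epsilon^2q\cdot\hat\Omega q .\label{he}
\end{equation}
So (a) and (b) pass to $H_\epsilon$ for $\epsilon\ne0$. Under (c) the
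integrals $I_k$ of $H$ give commuting integrals
$I_k(q/\epsilon,p/\epsilon^2)$ of $H_\epsilon$, which are rational in
$\epsilon$ too. We write $z=(q,p)$.

We use two theorems from differential Galois theory. (The second has been
applied to stationary Bose-Fermi mixtures in Ref.~\onlinecite{CG}.)

\emph{Morales-Ruiz and Ramis} \cite{MR}. Let $V$ be a homogeneous quartic
polynomial such that $\frac12p\cdot p-V$ is rationally integrable. Let
$\nabla V(e)=\kappa e$ with $e\neq0$ and $\kappa\ne0$. Then every eigenvalue
of $V''(e)/\kappa$ lies in
\begin{equation}
\Lambda=\Big\{\frac{s^2-1}8:\
s\in(1+2\Z)\cup(2+4\Z)\cup\big(\tfrac43+4\Z\big)\Big\}.
\end{equation}
The elements of $\Lambda$ smaller than $5$ are
\begin{equation}
0,\quad\tfrac7{72},\quad\tfrac38,\quad\tfrac{55}{72},\quad1,\quad3,\quad
\tfrac{247}{72},\quad\tfrac{35}8 .\label{list}
\end{equation}

\emph{Morales-Ruiz, Ramis and Sim\'o} \cite{MRS}. Suppose a holomorphic
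Hamiltonian system is Liouville integrable with meromorphic integrals near a
nonconstant phase curve $\Gamma$. The integrals need not be independent on
$\Gamma$. Then, for every $k$, the Galois group of the $k$th variational
equation along $\Gamma$ has a commutative identity component. This linear
algebraic group contains the monodromy, that is, the $k$-jets of the flow
maps along loops in $\Gamma$.

We also need two forms of an argument due to Ziglin \cite{Zig}.

\medskip\noindent\textbf{Lemma 1.} \emph{(1) Let a polynomial Hamiltonian
$K(z,\tau)$ have $d$ commuting integrals that are rational in $(z,\tau)$ and
independent in $z$ for generic $\tau$. Then $K(z,0)$ is rationally
integrable. (2) If a rationally integrable polynomial Hamiltonian is
invariant under a torus of linear symplectic maps, its $d$ integrals can be
chosen invariant under that torus.}

\emph{Proof.} (1) Multiply the integrals $I_k$ by powers of $\tau$ to make
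them regular at $\tau=0$, with limits $I_k^0$. The form
$\mathrm d_zI_1\wedge\dots\wedge\mathrm d_zI_d$ vanishes at $\tau=0$ to a
finite order $r\ge0$. If $r>0$, the limits satisfy a polynomial relation
$\mathcal P(I^0)=0$. Choose $\mathcal P$ of least degree, so that
$\partial_k\mathcal P(I^0)\ne0$ for some $k$. Replacing $I_k$ by
$\mathcal P(I)/\tau$ lowers $r$ by one. After $r$ steps the limits are
independent.

(2) Take a circle factor of the torus, with Noether integral $C$, and let
$\tau\in\C^*$ act through its complexification. Apply the procedure above to
the functions $I_k(\tau\cdot z)$. The limit of a function
$\tau^{-m}I(\tau\cdot z)$ has weight $m$ under the action. Hence
$\mathcal P$ can be chosen weighted homogeneous, and then every step
produces a function of the same form. We obtain independent commuting
integrals $I_k^0$ with definite weights $m_k$.

If all $m_k$ vanish, these are invariant. If, say, $m_1\ne0$, use instead
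$C$ and the invariants $(I_k^0)^{m_1}(I_1^0)^{-m_k}$, $k\ge2$. The function
$C$ is independent of the others because they commute with $I_1^0$ and $C$
does not. Now repeat with the remaining circle factors. Invariance under the
earlier ones is preserved. \hfill$\square$

\subsection{Leading order analysis}
The dominant part of (\ref{he}) is $H_0$, whose equation is
$q''=\nabla V(q)$. Each $e\neq0$ with $\nabla V(e)=\kappa e$, $\kappa\ne0$,
gives the solution $q=\sqrt{2/\kappa}\;e/(x-x_0)$. Along an eigenvector of
$V''(e)/\kappa$ with eigenvalue $\lambda$, the linearized equation is
$\xi''=2\lambda\xi/(x-x_0)^2$. It has the solutions $(x-x_0)^{j-1}$, where
the resonances $j$ satisfy
\begin{equation}
(j-1)(j-2)=2\lambda .\label{res}
\end{equation}

\noindent\textbf{Lemma 2.} \emph{Under (b) or (c), every such $\lambda$ lies
in $\Lambda$.}

\emph{Proof.} The flow map of $H_\epsilon$ along a loop around $x_0$ is
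holomorphic in $\epsilon$ near $0$ and in the initial data near this
solution. Under (b) it is the identity for $\epsilon\ne0$, and hence also
for $\epsilon=0$. So $j$ is an integer, and $\lambda\in\Lambda$ with
$s=2j-3$. Under (c), Lemma 1 shows that $H_0$ is rationally integrable, and
the theorem of Morales-Ruiz and Ramis applies. \hfill$\square$

\medskip
We take for $e$ the Zeeman states. Put $N=2F$ and $e_a=|F,F-a\rangle$ for
$0\le a\le N$, so that
\[
F_-e_a=\beta_ae_{a+1},\qquad F_+e_{a+1}=\beta_ae_a,\qquad
\beta_a=\sqrt{(a+1)(N-a)} .
\]
The matrix elements $G_{ab,a'b'}$ of $G=\sum g_fP_f$ are real and symmetric
in each pair of indices. They vanish unless $a+b=a'+b'$. Since
$\cN_a=\sum G_{ab,a'b'}\bar u_bu_{a'}u_{b'}$, we have
$\nabla V(e_c)=\kappa_ce_c$ with $\kappa_c=G_{cc,cc}$. The Hessian
$V''(e_c)$ is the real linear map
\begin{equation}
\xi_a\longmapsto2G_{ac,ac}\,\xi_a+G_{ab,cc}\,\bar\xi_b,\qquad b=2c-a,
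\label{hess}
\end{equation}
where the second term is absent unless $0\le b\le N$.

The balance used in Ref.~\onlinecite{Kan} is that of $e_0$, up to spin
rotations and a phase. We shall need one more, and its choice depends on the
couplings.

\subsection{Resonances}
Put $g=g_N$. If all $g_f$ equal $g$, we have the couplings (i). Otherwise
let $\ell=2c\ge2$ be the least even number such that
\[
\gamma=g_{N-\ell}-g\ne0 .
\]
Let $w=\sum_{a=0}^{\ell}(-1)^aw_a\,e_a\otimes e_{\ell-a}$ be the unit
highest weight vector of total spin $N-\ell$, with $w_0>0$. The condition
$F_+w=0$ and the definition of $\beta_a$ give
\begin{equation}
w_{a+1}\beta_a=w_a\beta_{\ell-1-a},\qquad
\beta_{\ell-1-a}^2-\beta_a^2=(\ell-2a-1)(N-\ell).\label{rec}
\end{equation}
Therefore
\begin{equation}
0<w_0<w_1<\dots<w_c\quad\text{if }\ell<N,\qquad
w_a^2=1/n\ \text{ for all }a\quad\text{if }\ell=N.\label{mono}
\end{equation}

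Let $\Pi$ be the projector onto symmetric tensors. On the span of the
$e_a\otimes e_b$ with $a+b=k$, the operator $G-g\Pi$ vanishes if $k<\ell$.
It equals $\gamma$ times the projector onto $w$ if $k=\ell$, and $\gamma$
times the projector onto $F_-w$ if $k=\ell+1$. Here
$\|F_-w\|^2=2(N-\ell)$, and the last projector is zero when $\ell=N$.

\emph{The balance $e_0$.} Here $\kappa_0=g$. The coefficient of
$e_0\otimes e_{\ell+1}$ in $F_-w$ is $w_0\beta_\ell$, and
$\beta_\ell^2=(\ell+1)(N-\ell)$. If $g\ne0$, then by (\ref{hess}) the
directions $e_\ell$ and $e_{\ell+1}$ give the eigenvalues
\begin{equation}
\lambda_1=1+\frac{2\gamma w_0^2}g,\qquad
\lambda_2=1+\frac{(\ell+1)\gamma w_0^2}g .\label{l12}
\end{equation}
The second is present only if $\ell<N$.

\emph{The balance $e_c$.} Here $\kappa_c=g+\gamma w_c^2$. The map
(\ref{hess}) preserves the real span of $e_{c-1}$ and $e_{c+1}$. Its
diagonal entry at $e_{c-1}$ is $g$. By (\ref{rec}) with $a=c-1$, the
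coefficient of $e_c\otimes e_{c+1}$ in $F_-w$ is, up to sign,
\[
w_c\beta_c-w_{c-1}\beta_{c-1}=w_c(N-\ell)/\beta_c .
\]
So the diagonal entry at $e_{c+1}$ is
\[
g+\gamma w_c^2(N-\ell)/\beta_c^2=g+\gamma(w_c^2-w_{c-1}^2),
\]
and this also holds for $\ell=N$. By rotational invariance, the nonzero
vector $(F_--F_+)e_c$ is an eigenvector with eigenvalue $\kappa_c$.
Subtracting $\kappa_c$ from the trace gives the other eigenvalue,
$g-\gamma w_{c-1}^2$. Thus, if $\kappa_c\ne0$, Lemma 2 applies to
\begin{equation}
\lambda_3=\frac{g-\gamma w_{c-1}^2}{g+\gamma w_c^2}.\label{l3}
\end{equation}
We now compare $\lambda_1,\lambda_2,\lambda_3$ with the list (\ref{list}).

\medskip\noindent\underline{\textbf{Case 1:} $g=0$.}
Then $\kappa_c\ne0$ and $\lambda_3<0$, which is impossible.

\medskip\noindent\underline{\textbf{Case 2:} $\gamma/g<0$.}
Then $\lambda_1<1$, so $72(1-\lambda_1)\in\{17,45,65,72\}$. If $\ell<N$, the
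number $72(1-\lambda_2)$ lies in the same set, and the ratio of the two is
$(\ell+1)/2$. No ratio of two elements of this set is half an odd integer.
Hence $\ell=N$. Now (\ref{mono}) gives $\kappa_c=g(1+\lambda_1)/2\ne0$ and
\[
\lambda_3=\frac{3-\lambda_1}{1+\lambda_1}.
\]
For $0<\lambda_1<1$ this lies strictly between $1$ and $3$, where $\Lambda$
has no elements. So $\lambda_1=0$ and $\gamma=-ng/2$. These are the
couplings (ii).

\medskip\noindent\underline{\textbf{Case 3:} $\gamma/g>0$.}
Then $\kappa_c\ne0$. Also $\lambda_1>1$, and hence $\lambda_1\ge3$.
Combining this with $\lambda_3\ge0$ and (\ref{mono}) gives
\[
1\le\gamma w_0^2/g\le\gamma w_{c-1}^2/g\le1 .
\]
If $\ell<N$, the equality $w_{c-1}=w_0$ forces $c=1$, and then
$\lambda_2=4\notin\Lambda$. Hence $\ell=N$ and $\gamma=ng$. These are the
couplings (iii).

\subsection{Analysis of the compatibility conditions}
It remains to find the admissible fields. A complex rescaling of $q$
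multiplies all the $g_f$ by any prescribed nonzero constant. In the
Cartesian basis $\|P_0(u\otimes u)\|^2=|u^Tu|^2/n$. We may therefore take
$\cN$ as in the following table, which also defines a set $\cM$ of unit
vectors $e\in\C^n=\R^d$ and, for each of them, a real subspace $E_0$.
\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
&$\cN(u)$&$\cM$&$E_0$\\ \hline
(i)&$2|u|^2u$&all $e$&$0$\\
(ii)&$2|u|^2u-(u^Tu)\bar u$&$e^Te=0$&$\C\bar e$\\
(iii)&$|u|^2u+(u^Tu)\bar u$&$e\in\R^n$&$\{ia:a\in\R^n,\ a^Te=0\}$\\ \hline
\end{tabular}
\end{center}
In each case $\cM$ is connected and spans $\C^n$ over $\C$. Let $e\in\cM$,
and let $E_1$ be the orthogonal complement of $\R e\oplus E_0$ in $\R^d$.
Substitution shows that $\nabla V(e)=2e$, and that $V''(e)/2$ equals $3$,
$1$, $0$ on $\R e$, $E_1$, $E_0$ respectively. It also shows that for a unit
vector $\tilde e\in E_0$,
\begin{equation}
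\nabla V(ae+b\tilde e)=2a^3e+2b^3\tilde e .\label{plane}
\end{equation}
By (\ref{res}), $E_0$ carries the resonances $j=1,2$, and $E_1$ carries
$j=0,3$.

A logarithm at one of these resonances would contradict (b), but would not
by itself contradict (c). To treat both hypotheses we compare the logarithms
at two different poles of one solution. Let
\[
\phi(x)=1/\operatorname{cn}(\sqrt2\,x)\quad\text{with modulus }1/\sqrt2,
\qquad\phi''=2\phi^3,\quad\phi(0)=1,\quad\phi'(0)=0 .
\]
This function is odd about each of its zeros and poles. It has a period
$\omega>0$ and a pole $x_1>0$ with residue $1$. The function $q=\phi e$
solves $H_0$ with initial value $z_0=(e,0)$. Let $T_\epsilon$ be the flow
map of $H_\epsilon$ along a loop from $0$ that encircles $x_1$ once and no
other pole. Let $S_\epsilon$ be the flow map along a path from $0$ to
$\omega$ that avoids the poles. Both are holomorphic in $(z,\epsilon)$ near
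$(z_0,0)$, and $T_0(z_0)=S_0(z_0)=z_0$.

\medskip\noindent\textbf{Lemma 3.} \emph{Under (b) or (c),
$T_\epsilon\circ S_\epsilon=S_\epsilon\circ T_\epsilon$ near $(z_0,0)$.}

\emph{Proof.} Under (b), $T_\epsilon$ is the identity. Under (c), regard
$\epsilon$ as a coordinate with conjugate momentum $\sigma$. The scaled
integrals, together with $\epsilon$, make $H_\epsilon$ rationally integrable
on $\C^{2d+2}$. Since $e\cdot\hat Ae=0$, the equations $q=\phi e$,
$p=\phi'e$, $\epsilon=\sigma=0$ define a phase curve $\Gamma$. Our two paths
are loops in $\Gamma$.

The linearized system along $\Gamma$ is block triangular, because
$\delta\epsilon$ is constant and $\delta\sigma$ is found by a quadrature.
The other diagonal blocks are the equations $\xi''=2\lambda\phi^2\xi$ with
$\lambda=0,1,3$. They have the single-valued $\omega$-periodic solutions
$1,\phi,\phi'$, and their monodromy matrices have determinant one. So both
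flow maps have unipotent linear parts, and their $k$-jets are unipotent.
Unipotent elements of a complex linear algebraic group lie in its identity
component. By the theorem of Morales-Ruiz, Ramis and Sim\'o, the two jets
commute for every $k$. Hence the holomorphic germs commute.
\hfill$\square$

\medskip
We evaluate $T_\epsilon$ by residues, as in Kozlov's work on the branching
of solutions \cite{Koz}. Suppose the Hamiltonian has the form
$K_\epsilon+\epsilon^kh(z,x)+O(\epsilon^{k+1})$, where $K_0=H_0$ and all
solutions of $K_\epsilon$ are meromorphic. Variation of constants gives
\[
T_\epsilon=\mathrm{id}+\epsilon^kX_R+O(\epsilon^{k+1}),\qquad
R(z)=\oint h(z(x),x)\,\mathrm dx .
\]
Here $z(x)$ is the solution of $H_0$ with $z(0)=z$, and $X_R$ is the
Hamiltonian vector field of $R$. At order $\epsilon^k$, Lemma 3 says that
the symplectic map $S_0$ preserves $X_R$. So $R\circ S_0-R$ is constant, and
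it vanishes at $z_0$. Thus, for all $z$ near $z_0$,
\begin{equation}
\oint h(z(x+\omega),x)\,\mathrm dx=\oint h(z(x),x)\,\mathrm dx .\label{key}
\end{equation}
We apply this three times. Each time, the solutions of $K_\epsilon$ are
meromorphic by Sec.~II\,D.

\subsubsection{Order $\epsilon$ (resonance $j=1$)}
Take $K_\epsilon=H_0$ and $h=p\cdot\hat Aq$. By (\ref{plane}), $H_0$ has the
solution
\begin{equation}
q=\phi e+\chi\tilde e,\qquad
\chi(x)=\delta\,\phi(\delta x)=\delta+\delta^3x^2+O(\delta^5),\label{two}
\end{equation}
where $\delta$ is small. On it
$h=(\phi\chi'-\phi'\chi)\,\tilde e\cdot\hat Ae$, with residue
$2\chi'(x_1)\,\tilde e\cdot\hat Ae$ at $x_1$. For small $\delta\neq0$ we
have $\chi'(x_1+\omega)\ne\chi'(x_1)$. So (\ref{key}) gives
$\hat Ae\perp E_0$ for every $e\in\cM$.

In case (ii) this says that the quadratic form $e^TAe$ vanishes on the cone
$e^Te=0$, so the symmetric part $\mathrm{Re}\,A$ of $A$ is scalar. In case
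(iii) it says that every real unit vector is an eigenvector of
$\mathrm{Re}\,A$, with the same conclusion. In both cases $A$ is odd, and
$e^{ixA}$ is a phase times a real rotation for real $x$. Hence, in all three
cases, $e^{x\hat A}$ preserves $V$.

The substitution $(q,p)\to e^{\epsilon x\hat A}(q,p)$ is single valued and
is the identity at $x=0$, so it does not change $T_\epsilon$. It turns
$H_\epsilon$ into
\begin{equation}
H_0-\tfrac12\epsilon^2q\cdot\hat\Omega q
-\tfrac12\epsilon^3x\,q\cdot Bq+O(\epsilon^4),\qquad
B=[\hat\Omega,\hat A].\label{rot}
\end{equation}
Here $B$ is the real symmetric matrix of the Hermitian matrix $i[\Omega,A]$.

\subsubsection{Order $\epsilon^2$ (resonance $j=2$)}
In (\ref{rot}) take $K_\epsilon=H_0$ and $h=-\frac12q\cdot\hat\Omega q$. As
$\phi^2$ has no residue, the residue of $h$ on the solution (\ref{two}) is
$-\chi(x_1)\,\tilde e\cdot\hat\Omega e$. Since
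$\chi(x_1+\omega)\ne\chi(x_1)$, we obtain
\begin{equation}
\hat\Omega e\perp E_0\qquad\text{for all }e\in\cM .\label{adm}
\end{equation}
In case (i) this is no restriction. In case (ii) it is equivalent, as above,
to $\Omega$ being odd. In case (iii) it says that every real unit vector is
an eigenvector of the antisymmetric matrix $\mathrm{Im}\,\Omega$. This is
equivalent to $\Omega$ being even.

\subsubsection{Order $\epsilon^3$ (resonance $j=3$)}
We may now take $K_\epsilon=H_0-\frac12\epsilon^2q\cdot\hat\Omega q$ and
$h=-\frac12x\,q\cdot Bq$. The function
$\theta(x)=\int_0^x\phi^{-2}\,\mathrm dx$ is meromorphic, and
$\theta(x+\omega)=\theta(x)+\theta(\omega)$ with $\theta(\omega)>0$. The
product $\phi\theta$ solves $\xi''=2\phi^2\xi$. So for $y\in E_1$, the
solution of $H_0$ with initial value $(e,\delta y)$ is
\[
q=\phi e+\delta\,\phi\theta\,y+O(\delta^2).
\]
Near $x_1$ we have $\phi^2=(x-x_1)^{-2}+O(1)$ and
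$\theta=\theta(x_1)+O((x-x_1)^3)$. Therefore
\[
R=-\pi i\,\big(e\cdot Be+2\delta\,\theta(x_1)\,y\cdot Be\big)+O(\delta^2).
\]
The shift by $\omega$ adds $\theta(\omega)$ to $\theta(x_1)$, so (\ref{key})
gives $Be\perp E_1$.

The matrix $i[\Omega,A]$ is odd in case (ii) and even in case (iii). Hence
it satisfies (\ref{adm}), that is, $Be\perp E_0$. So every $e\in\cM$ is an
eigenvector of $i[\Omega,A]$. As $\cM$ is connected and spans $\C^n$, this
matrix is scalar. Its trace is zero, and so $[A,\Omega]=0$. This completes
the proof that (b) and (c) each imply (d).

\subsection{Meromorphic solutions and first integrals}
Now assume (d), with $\cN$ normalized as in the table. We first take $A=0$.
The Lax matrix below comes from Refs.~\onlinecite{FWM,Rei}, and the
factorization method is standard \cite{RS}. We give the arguments because we
need them for every admissible $\Omega$, including those with repeated
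eigenvalues.

\subsubsection{Lax representation}
In the three cases let $\g$ be $gl(n+1)$, $so(n+2)$ and $gl(n+2)$, with
$\langle X,Y\rangle=\operatorname{tr}XY$. In cases (i) and (iii) put
\[
U_+=\begin{pmatrix}0&M\\0&0\end{pmatrix},\qquad
J=\diag(1_n,0),\qquad D=\diag(\Omega,0).
\]
Here $M=u$ in case (i), and $M$ is the $n\times2$ matrix
$(\mathrm{Re}\,u,\mathrm{Im}\,u)$ in case (iii). In case (ii), with $\rho$
the scalar part of $\Omega$, put
\[
U_+=\begin{pmatrix}0&u^T&0\\0&0&-u\\0&0&0\end{pmatrix},\qquad
J=\diag(1,0_n,-1),\qquad D=\diag(\rho,\Omega-\rho,-\rho).
\]
The algebra $so(n+2)$ is defined here by the block antidiagonal form with
entries $1,1_n,1$. In all cases let $U_-=U_+^\dagger$. The eigenspaces of
$\operatorname{ad}J$ give $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with
$U_\pm\in\g_{\pm1}$ and $D\in\g_0$. Multiplying the matrices shows that
(\ref{st}) is
\begin{equation}
U_\pm''=[[U_\pm,U_\mp],U_\pm]\pm[D,U_\pm].\label{gar}
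\end{equation}
In case (iii) this reads $M''=2MM^TM+\Omega M$.

After complexification, $U_+$ and $U_-$ are independent in cases (i) and
(ii). In case (iii) they obey the constraint $U_-=U_+^T$, which is
consistent with (\ref{gar}) for every symmetric $D\in\g_0$. Put $Q=U_++U_-$
and $P=U_+'-U_-'$. For any $D\in\g_0$, Eq.~(\ref{gar}) is equivalent to
\begin{equation}
L'=[\zeta J+Q,L],\qquad L(\zeta)=\zeta^2J+\zeta Q+P-[U_+,U_-]-D .
\label{lax}
\end{equation}
Note that $\zeta J+Q$ is the polynomial part of $L/\zeta$.

\subsubsection{Painlev\'e property}
Let $L^0$ be the value of $L$ at $x=0$. For small $x$ there is a
factorization on $|\zeta|=1$,
\[
\exp(xL^0/\zeta)=\Phi_-^{-1}\Phi_+,\qquad\Phi_-=1+\Phi_1(x)/\zeta+\cdots,
\]
with $\Phi_+$ and $\Phi_-$ holomorphic and invertible inside and outside the
circle respectively. The matrix
$\tilde L=\Phi_+L^0\Phi_+^{-1}=\Phi_-L^0\Phi_-^{-1}$ is then a quadratic
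polynomial in $\zeta$. Differentiation gives
$\Phi_+'\Phi_+^{-1}=\Phi_-'\Phi_-^{-1}+\tilde L/\zeta$. So
$\Phi_+'\Phi_+^{-1}$ is the polynomial part of $\tilde L/\zeta$, and
$\tilde L$ solves (\ref{lax}). By uniqueness $\tilde L=L$, whence
\[
Q(x)=Q(0)+[\Phi_1(x),J].
\]

The condition that $\Phi_-\exp(xL^0/\zeta)$ has no negative Fourier modes is
a linear equation for $\Phi_--1$. Its operator is a Toeplitz operator with
continuous invertible symbol, and so is Fredholm. It is entire in $x$ and is
the identity at $x=0$. By the analytic Fredholm theorem its inverse is
meromorphic on $\C$. Hence $\Phi_1$ and $Q$ are meromorphic.

\subsubsection{Liouville integrability}
Up to a constant factor, the canonical brackets of the unconstrained system
(\ref{gar}) are $\{U_\pm,\langle Y,P\rangle\}=\mp Y_\pm$, where $Y_\pm$ is
the component of $Y$ in $\g_{\pm1}$. They give
\begin{equation}
\{\langle X,L(\zeta)\rangle,\langle Y,L(\zeta')\rangle\}
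=\langle[X,Y],(\zeta+\zeta')J+Q\rangle
=\frac{\langle[X,Y],L(\zeta)-L(\zeta')\rangle}{\zeta-\zeta'} .\label{br}
\end{equation}
Indeed, for $X,Y\in\g_1\oplus\g_{-1}$ the first equality follows from
$\{\langle X,Q\rangle,\langle Y,P\rangle\}=\langle[X,Y],J\rangle$. For
$X\in\g_0$ and $Y\in\g_{\pm1}$ both sides equal $\langle X,[Y,Q]\rangle$.
For $X,Y\in\g_0$ both vanish.

Let $\h\subset\g_0$ be a Cartan subalgebra of $\g$, chosen diagonal in cases
(i) and (iii). Let $\Delta$ be the invariant polynomial on $\g$ whose
restriction to $\h$ is the product of all the roots. Its gradient at $L$
commutes with $L$. By (\ref{lax}) and (\ref{br}), the coefficients of the
polynomial $\Delta(L(\zeta))$ are first integrals in involution.

In case (iii) the constrained phase space is the fixed subspace of the
symplectic involution $U_\pm\mapsto U_\mp^T$. For symmetric $D$ this
involution takes $L(\zeta)$ to a conjugate of $L(-\zeta)^T$. So the odd
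coefficients of $\Delta(L(\zeta))$ vanish on the subspace. The even ones are
invariant, their Hamiltonian fields are tangent to the subspace, and their
restrictions therefore remain in involution.

To prove independence, first replace $D$ by a generic $D_*\in\h$. For a root
$\alpha$ of $\g_1$, choose $k_\alpha$ with $k_\alpha^2=\alpha(D_*)\ne0$. The
only roots that vanish on $X_*=k_\alpha^2J-D_*$ are $\pm\alpha$. For
$\eta\in\h$ and root vectors $E_\beta$ we have
\[
\Delta\Big(X_*+\eta+\sum_\beta x_\beta E_\beta\Big)
=C_1\,\alpha(\eta)^2+C_2\,x_\alpha x_{-\alpha}+\text{higher order terms},
\qquad C_2\ne0 .
\]
To see this, note that invariance under the Cartan subgroup allows the
$x_\beta$ to enter up to second order only through the products
$x_\beta x_{-\beta}$. The coefficient of each product is found on
$\h+\C E_\beta+\C E_{-\beta}$. Diagonalization there changes $\beta^2$ by a
nonzero multiple of $x_\beta x_{-\beta}$. As $\Delta|_\h$ is $\alpha^2$
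times a factor that is nonzero at $X_*$, only $\beta=\pm\alpha$ contributes.

Let $u_\alpha$ and $v_\alpha$ be the coefficients of $E_\alpha$ in $U_+$ and
of $E_{-\alpha}$ in $U_-$. The lowest order term of $\Delta(L(\pm k_\alpha))$
at the origin of phase space is then a nonzero multiple of
\[
(u_\alpha'\pm k_\alpha u_\alpha)(v_\alpha'\mp k_\alpha v_\alpha).
\]
In cases (i) and (ii) there are $n$ roots $\alpha$, and we get $d=2n$
products of disjoint pairs of linear coordinates. In case (iii) there are
$2n$ roots and $v_\alpha=u_\alpha$, so we get the $d$ forms
$u_\alpha'^2-k_\alpha^2u_\alpha^2$. In every case some $d$ coefficients of
$\Delta(L(\zeta))$ are independent. They are polynomial in $D$, so they stay
independent at $D+\tau(D_*-D)$ for generic $\tau$. Lemma 1(1) now gives
rational integrability for the original $D$.

Finally, let $A$ be as in (d). The group $e^{x\hat A}$ preserves $V$ and
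commutes with $\hat\Omega$. So $u=e^{ixA}\tilde u$ reduces (\ref{st}) to the
case $A=0$, which proves (a). The closure of $\{e^{x\hat A}:x\in\R\}$ is a
torus of symmetries of the Hamiltonian with $A=0$. By Lemma 1(2) the $d$
integrals can be chosen invariant under it. They then commute with
$p\cdot\hat Aq$, and hence with $H$. This proves (c), and the Theorem.
\hfill$\square$

\section{Conclusion}
We have determined all spins, couplings and uniform fields for which the
travelling waves of the GP equation (\ref{gp}) have the Painlev\'e property.
They are exactly those for which the travelling waves are rationally
integrable.

The Theorem also gives information about the evolution equation without
fields. Its precessing waves $\psi=e^{-i(\mu+\nu F_z)t}u(x-vt)$ satisfy
(\ref{st}) with $A=v/2$ and $\Omega=-\mu-v^2/4-\nu F_z$. For integer spin
this $\Omega$ is always odd, and it is even only if $\nu=0$. So all these
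waves are single valued precisely for the Manakov couplings (i) and the
Kulish-Sklyanin couplings (ii). For any other nonzero couplings and any
spin, Eq.~(\ref{gp}) has multivalued solutions and lacks the Painlev\'e
property.

In particular, the sequence (\ref{seq}) of Ref.~\onlinecite{Kan} is decided.
For $m\ge5$ the polar balance has $\lambda_3=(c_0+2c_2)/c_0<0$, and no choice
of $A$ and $\Omega$ makes (\ref{st}) single valued or rationally integrable.
The same holds for $c_0+c_2=0$, where the balance of that paper does not
exist. For $m=4$ the system of nonprecessing waves is completely integrable,
and branching appears as soon as $\nu\ne0$.

For $F\ge1$, $A_0=0$ and Zeeman terms $\Omega_0=b_1F_z+b_2F_z^2$, family
(ii) survives exactly when $b_2=0$, and family (iii) exactly when $b_1=0$.
The solitons of Yu and Blakie \cite{YB} have $c_0=-2c_2$ and a purely
quadratic Zeeman shift. They are therefore special orbits of a completely
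integrable system with six degrees of freedom. When $[A_0,\Omega_0]\ne0$, as
for Raman-induced spin-orbit coupling, no nonzero couplings give rationally
integrable travelling waves.

Our nonexistence statement concerns rational integrals. Whether it extends
to all meromorphic integrals is not decided here.

\end{document}
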